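\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb{Z}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hd}{hd}
\newcommand{\op}{\mathrm{op}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\begin{document}
\title[Unique tensor factorization]{Unique tensor factorization for purely infinite simple Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite tensor product of purely infinite simple Leavitt path algebras determines its factors up to order, Morita equivalence and a twist by the Brauer group of the base field. For finite graphs we find all tensor decompositions of such a product. In particular, $L_2\otimes L_2$ and $L_2\otimes L_3$ are not Morita equivalent over any field.
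\end{abstract}

\maketitle

\section*{Introduction}

The Leavitt path algebras $L(E)$ were introduced in \cite{AA1, AMP} as algebraic models of graph $C^*$-algebras, and much of their theory asks how faithful the model is. Aranda Pino, Pardo and Siles Molina \cite{APS} proved that $L(E)$ is an exchange ring exactly when $E$ satisfies condition (K), and they computed the stable rank in that case. Both answers parallel the analytic ones. These invariants do not separate unital purely infinite simple algebras, all of which are exchange rings of infinite stable rank. Their analytic counterparts are classified by K-theory, and tensor products are at the heart of that classification. For instance, $\mathcal O_2\otimes B\cong\mathcal O_2$ for every unital separable simple nuclear $C^*$-algebra $B$ \cite{KP}, so a tensor product may forget a factor completely.

Write $L_n$ for the Leavitt algebra of type $(1,n)$. Using Hochschild homology, Ara and Corti\~nas \cite{AC} proved that $L_2\otimes L_2$ is not Morita equivalent to $L_2$. More generally, they showed that the \emph{number} of factors in a tensor product of Leavitt path algebras of finite non-acyclic graphs is a Morita invariant. This leaves open whether the factors themselves can be recovered. The first test case is whether $L_2\otimes L_2\cong L_2\otimes L_3$; it is raised in Abrams' survey \cite{A} and, as far as we know, has remained open. Classification results are available when more structure is retained: see Dicks and Mart\'{\i}nez-P\'erez \cite{DM} for tensor powers of integral Leavitt rings with their order and involution, and Matui \cite{M} for products of the underlying groupoids.

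We solve the problem for the algebras themselves, over an arbitrary field $K$. The symbol $\sim$ denotes Morita equivalence.

\medskip

{\bf Theorem \ref{unique}.} {\it Let $L(E_1),\dots,L(E_n)$ and $L(F_1),\dots,L(F_m)$ be purely infinite simple. The following conditions are equivalent:
\begin{enumerate}
\item $L(E_1)\otimes\cdots\otimes L(E_n)\sim L(F_1)\otimes\cdots\otimes L(F_m)$.
\item $n=m$, and there are a permutation $\sigma$ and finite-dimensional central division algebras $D_i$ such that $L(F_i)\sim L(E_{\sigma(i)})\otimes D_i$ for all $i$ and $D_1\otimes\cdots\otimes D_n\sim K$.
\end{enumerate}}

\medskip

The $D_i$ disappear if $K$ is algebraically closed or finite. Over every field, $L_{n_1}\otimes\cdots\otimes L_{n_r}$ determines the numbers $n_1,\dots,n_r$ (Corollary \ref{leavitt}). For finite graphs we can allow the second decomposition to be arbitrary.

\medskip

{\bf Theorem \ref{all}.} {\it Let $E_1,\dots,E_n$ be finite graphs with each $L(E_i)$ purely infinite simple, and let $A,B$ be any unital algebras with $A\otimes B\sim L(E_1)\otimes\cdots\otimes L(E_n)$. Then there are a partition $\{1,\dots,n\}=I\sqcup J$ and a finite-dimensional central division algebra $D$ such that
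$$A\sim D\otimes\bigotimes_{i\in I}L(E_i),\qquad B\sim D^{\op}\otimes\bigotimes_{j\in J}L(E_j).$$}

Thus these algebras behave, with respect to tensor products, less like Cuntz algebras than like the free group factors in the unique prime factorization theorem of Ozawa and Popa \cite{OP}. That theorem suggested the form of our statements, but our proofs are homological. They reduce the Morita classification of tensor products to that of single factors. They do not decide when two single factors are Morita equivalent, which is the subject of the algebraic Kirchberg--Phillips question.

There are five sections. Section 1 fixes notation and collects general facts. In Section 2 we study a family of simple modules of the kind introduced by Chen \cite{Ch}. Section 3 contains the key step: a simple module which has finite-dimensional $\Tor$ with a simple right module, nonzero in degree zero and in the top degree, splits along a given tensor decomposition. In Section 4 we use the extensions between our simple modules to split the Morita bimodule itself, when $K$ is large. Section 5 descends to arbitrary fields and proves the main results.

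\section{Preliminaries}

Algebras and unadorned tensor products are over a field $K$. Apart from the algebras $L(E)$ and their tensor products, all algebras are unital. Modules are left modules unless we say otherwise. An $A$-$B$-bimodule is an $A\otimes B^{\op}$-module, and $A^e=A\otimes A^{\op}$.

Graphs $E=(E^0,E^1,r,s)$ are countable and row-finite. The algebra $L(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ $(e\in E^1)$, subject to
$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),$$
and $v=\sum_{s(e)=v}ee^*$ whenever $v$ emits an edge. It is spanned by the elements $\mu\nu^*$, where $\mu,\nu$ are paths with the same range. It has a $K$-linear involution $*$, and a $\Z$-grading in which edges have degree one. Row-finiteness costs nothing here, because the algebra of any countable graph is Morita equivalent to that of a row-finite one \cite{AA3}. Thus our results also cover $L_\infty$.

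A \emph{closed simple path} based at $v$ is a nontrivial path from $v$ to $v$ that does not visit $v$ in between. By \cite[Theorem 11 and Lemma 7]{AA2}, whether $L(E)$ is purely infinite simple does not depend on $K$. If it is, then $E$ has a cycle, and every vertex on a cycle is the base of two distinct closed simple paths.

\begin{defi}
A \emph{Leavitt corner} is an algebra $vL(E)v$, where $L(E)$ is purely infinite simple and $v$ lies on a cycle. It is of \emph{finite type} if $E$ is finite.
\end{defi}

A Leavitt corner is unital, simple and of countable dimension. Since $v$ is a full idempotent, we may replace each $L(E_i)$ in the main theorems by a Leavitt corner.

We take Morita equivalences to be $K$-linear, that is, given by invertible bimodules. This is no restriction. Our algebras have centre $K$ (Lemma \ref{centralizer}), so an equivalence of rings induces an automorphism of $K$. It can be corrected by a semilinear automorphism fixing all vertices, edges and ghost edges.

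An algebra is \emph{central simple} if it is simple with centre $K$; it need not be finite-dimensional. A module is \emph{absolutely simple} if it is simple with endomorphism ring $K$.

\begin{rema}\label{facts}
We use the following standard facts freely.
\begin{enumerate}
\item $A\otimes B$ is central simple if and only if $A$ and $B$ are. Central simplicity is preserved by Morita equivalence and by extension of the base field. An invertible bimodule between central simple algebras is an absolutely simple bimodule.
\item Let $V$ be an absolutely simple $A$-module and $N$ an $A\otimes B$-module. The evaluation map $V\otimes\Hom_A(V,N)\to N$ is an injective homomorphism of $A\otimes B$-modules. Hence it is bijective if $N$ is simple and $\Hom_A(V,N)\ne0$. For a $B$-module $W$, the module $V\otimes W$ is simple if and only if $W$ is, and $\End_{A\otimes B}(V\otimes W)=\End_B(W)$.
\item If $K$ is uncountable and algebraically closed, every simple module over an algebra of countable dimension is absolutely simple.
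\end{enumerate}
\end{rema}

A module is \emph{perfect} if it has a finite resolution by finitely generated projective modules. Projective dimension is denoted by $\pd$.

\begin{lem}\label{kunneth}
Let $M,M'$ be $A$-modules and $N,N'$ be $B$-modules.
\begin{enumerate}
\item If $N$ is perfect, then
$$\Ext^k_{A\otimes B}(M\otimes N,M'\otimes N')\cong\bigoplus_{i+j=k}\Ext^i_A\bigl(M,M'\otimes\Ext^j_B(N,N')\bigr).$$
If $M$ is also perfect, the summands are $\Ext^i_A(M,M')\otimes\Ext^j_B(N,N')$.
\item Suppose that $M,N\neq0$. Then $M\otimes N$ is perfect if and only if $M$ and $N$ are, and in that case $\pd(M\otimes N)=\pd M+\pd N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P_\bullet\to M$ and $\varepsilon\colon Q_\bullet\to N$ be projective resolutions.

(1) Choose $Q_\bullet$ finite, with finitely generated terms. Then
$$\Hom_{A\otimes B}(P_\bullet\otimes Q_\bullet,M'\otimes N')=\Hom_A\bigl(P_\bullet,M'\otimes\Hom_B(Q_\bullet,N')\bigr),$$
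and the complex of vector spaces $\Hom_B(Q_\bullet,N')$ is homotopy equivalent to its cohomology. If $M$ is perfect, $\Ext_A^i(M,-)$ commutes with direct sums.

(2) Suppose that $M\otimes N$ is perfect. Choose $q\in Q_0$ and a linear functional $\lambda$ on $N$ with $\lambda\varepsilon(q)=1$. The chain maps $f\mapsto f\otimes\varepsilon$ and $g\mapsto(1\otimes\lambda)g(-\otimes q)$ make $\Ext^i_A(M,M')$ a direct summand of $\Ext^i_{A\otimes B}(M\otimes N,M'\otimes N)$, naturally in $M'$. So the functors $\Ext^i_A(M,-)$ commute with direct limits and vanish for large $i$. This implies that $M$ is perfect \cite[VIII.4 and VIII.6]{B}. The same applies to $N$, and the converse is clear. Finally, the projective dimension of a nonzero perfect module $M$ is the largest $i$ with $\Ext^i_A(M,A)\ne0$, so it is additive by (1).
\end{proof}

The \emph{Hochschild dimension} of $A$ is $\hd A=\pd_{A^e}A$, and $A$ is \emph{smooth} if it is a perfect $A^e$-module. Both notions are Morita invariant, and $\Tor_i^A=0$ for $i>\hd A$. We always have $\hd(A\otimes B)\le\hd A+\hd B$. By Lemma \ref{kunneth}(2), equality holds if $A\otimes B$ is smooth.

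\section{Simple modules attached to a closed path}

Let $C=vL(E)v$ be a Leavitt corner, and fix distinct closed simple paths $a,b$ based at $v$. Then $a^*a=b^*b=1$ and $a^*b=b^*a=0$ in $C$.

The resolution in the next proof is well known (compare \cite{CQ, AC}).

\begin{lem}\label{resolution}
We have $\hd C\le1$. If $C$ is of finite type, then it is smooth.
\end{lem}
\begin{proof}
Put $L=L(E)$. The kernel of the multiplication map $\bigoplus_{w\in E^0}Lw\otimes wL\to L$ is the universal bimodule for derivations that vanish on the vertices. Such a derivation $\partial\colon L\to N$ is determined by the elements $n_e=\partial(e)\in s(e)Nr(e)$, because
$$\partial(e^*)=-\sum_{s(f)=s(e)}e^*n_ff^*.$$
Conversely, for any choice of the $n_e$ this formula respects the defining relations. So the kernel is $\bigoplus_eLs(e)\otimes r(e)L$. Multiplying by $v$ on both sides gives an exact sequence
$$0\to\bigoplus_{e\in E^1}vLs(e)\otimes r(e)Lv\to\bigoplus_{w\in E^0}vLw\otimes wLv\to C\to0.$$
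As $L=LvL$, each $vLw$ and each $wLv$ is a finitely generated projective $C$-module on the appropriate side. The result follows.
\end{proof}

\begin{lem}\label{centralizer}
The centralizer of $\{a,b\}$ in $C$ is $K$. In particular, $C$ is central simple.
\end{lem}
\begin{proof}
If $x$ commutes with $a$, then $x=(a^*)^Nxa^N$ for all $N$. For paths $\mu,\nu$ starting at $v$ and $N$ large, $(a^*)^N\mu\nu^*a^N$ is zero or a power of $a$ or of $a^*$. So $x$ is a linear combination of such powers. If $x$ also commutes with $b$, then $x=b^*xb\in K$.
\end{proof}

For $t\in K^\times$ define a left and a right $C$-module by
$$S(t)=C/C(a-t),\qquad T(t)=C/(a^*-t^{-1})C.$$
The $S(t)$ are twisted Chen modules \cite{Ch}, and extensions between Chen modules were studied in \cite{AMT}. We prove what we need directly.

\begin{prop}\label{chen}
Let $t,t'\in K^\times$.
\begin{enumerate}
\item Right multiplication by $a-t$ is injective on $C$. Thus $S(t)$ is perfect and $\pd S(t)\le1$.
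\item $S(t)$ and $T(t)$ are absolutely simple, and $S(t)\not\cong S(t')$ if $t\ne t'$.
\item $\Ext^1_C(S(t'),S(t))\ne0$.
\item $\Tor^C_i(T(t),S(t))$ has dimension one for $i=0,1$, and is zero for $i>1$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), look at the homogeneous component of lowest degree. The grading also shows that $S(t)\ne0$. Indeed, if $y(a-t)=1$ and $a$ has length $d$, then the component of $y$ of degree $kd$ is $-t^{-k-1}a^k\ne0$ for every $k\ge0$, which is impossible.

Let $\xi\in S(t)$ be the class of $1$, so that $a\xi=t\xi$ and $a^*\xi=t^{-1}\xi$. Every closed path based at $v$ is uniquely a word in closed simple paths. Let $\mathcal W$ be the set of those words, including the empty one, that do not end in $a$. For large $N$, the element $\mu\nu^*a^N$ is zero or a closed path. Hence the vectors $\mu\xi$ $(\mu\in\mathcal W)$ span $S(t)$. If $\mu,\mu'\in\mathcal W$ are distinct, then the infinite words $\mu aa\cdots$ and $\mu'aa\cdots$ are distinct. Therefore, for large $N$,
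$$(\mu a^N)^*\mu'\xi=t^{-N}(\mu a^N)^*\mu'a^N\xi=0,\qquad(\mu a^N)^*\mu\xi=t^{-N}\xi.$$
So the $\mu\xi$ form a basis and $S(t)$ is simple.

Write $S(t)=K\xi\oplus U$, where $U$ is spanned by the $\mu\xi$ with $\mu$ nonempty. Both summands are invariant under $a$ and $a^*$. The space $U$ is a free $K[a]$-module, which is nonzero because it contains $b\xi$, and $a^*$ is locally nilpotent on $U$.

By (1), $\Hom_C(S(t'),S(t))$ and $\Ext^1_C(S(t'),S(t))$ are the kernel and cokernel of $a-t'$ on $S(t)$. This proves (3) and the part of (2) concerning $S(t)$. The involution carries $S(t^{-1})$ to $T(t)$. So $T(t)$ is absolutely simple, and it has a resolution given by left multiplication by $a^*-t^{-1}$. This element is zero on $K\xi$ and bijective on $U$, which proves (4).
\end{proof}

Now let $C_1,\dots,C_n$ be Leavitt corners, with chosen paths $a_i,b_i$. For $H\subseteq\{1,\dots,n\}$ and $t\in(K^\times)^H$, put
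$$C_H=\bigotimes_{i\in H}C_i,\qquad S_H(t)=\bigotimes_{i\in H}S_i(t_i),\qquad T_H(t)=\bigotimes_{i\in H}T_i(t_i).$$
An empty product is $K$. Let $d(t,t')$ be the number of coordinates in which $t$ and $t'$ differ. For modules $M,M'$ over any algebra, let $\ell(M,M')$ be the least $i$ with $\Ext^i(M,M')\ne0$, or $\infty$ if there is none.

\begin{corol}\label{product}
With this notation:
\begin{enumerate}
\item $C_H$ is central simple and $\hd C_H=|H|$. The centralizer of $\{a_i,b_i\mid i\in H\}$ in $C_H$ is $K$.
\item $S_H(t)$ and $T_H(t)$ are absolutely simple, and $S_H(t)$ is perfect with $\pd S_H(t)\le|H|$.
\item $\dim\Tor_i^{C_H}(T_H(t),S_H(t))=\binom{|H|}{i}$ for all $i$.
\item $\ell(S_H(t),S_H(t'))=d(t,t')$.
\end{enumerate}
\end{corol}
\begin{proof}
Combine the preceding results with Remark \ref{facts}, Lemma \ref{kunneth} and the K\"unneth formula for $\Tor$. The inequality $\hd C_H\ge|H|$ follows from (3).
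\end{proof}

The last result of this section lets us pass from solutions of linear equations in all the $S_H(t)$ to solutions in a projective module.

\begin{lem}\label{special}
Let $K$ be uncountable, and let $\theta\colon F\to F'$ be an injective homomorphism between projective right $C_H$-modules of countable dimension. Then $\theta\otimes_{C_H}S_H(t)$ is injective for some $t\in(K^\times)^H$.
\end{lem}
\begin{proof}
Fix $i\in H$. Right multiplication by $a_i-t_i$ is injective on $F'$. By the snake lemma, the kernel of $\theta\otimes_{C_i}S_i(t_i)$ is isomorphic to the kernel of $a_i-t_i$ on $F'/\theta(F)$. An operator on a space of countable dimension has only countably many eigenvalues, so this kernel is zero for some $t_i\in K^\times$. The modules $F\otimes_{C_i}S_i(t_i)$ and $F'\otimes_{C_i}S_i(t_i)$ are projective over $C_{H\setminus\{i\}}$, and we conclude by induction on $|H|$.
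\end{proof}

\section{Splitting of simple modules}

A simple module over $A\otimes B$ need not be a tensor product: consider a central simple algebra $A\ne K$ of infinite dimension as a module over $A^e$. The following criterion does not involve graphs. We write $A^\vee=\Hom_K(A,K)$, with the left action $(c\tau)(x)=\tau(xc)$.

\begin{prop}\label{split}
Let $K$ be uncountable and algebraically closed. Let $A,B$ be algebras of countable dimension with $p=\hd A$ and $q=\hd B$ finite, and put $R=A\otimes B$. Let $V$ be a simple left $R$-module and $T$ a simple right $R$-module such that
$$T\otimes_RV\ne0,\qquad\Tor^R_{p+q}(T,V)\ne0,\qquad\dim\Tor^R_q(T,V)<\infty.$$
Then $V\cong V_1\otimes V_2$ for a simple $A$-module $V_1$ and a simple $B$-module $V_2$.
\end{prop}
\begin{proof}
For an $R$-bimodule $N$, write $\langle N\rangle=T\otimes_RN\otimes_RV$, and use the same notation for maps. Let $\varepsilon\colon P_\bullet\to A$ and $Q_\bullet\to B$ be projective bimodule resolutions of lengths $p$ and $q$. The homology of the complex $\langle P_\bullet\otimes Q_\bullet\rangle$ is $\Tor^R_*(T,V)$. Fix a nonzero cycle $\zeta\in\langle P_p\otimes Q_q\rangle$ and a nonzero linear functional $\varphi$ on $\langle R\rangle=T\otimes_RV$.

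\underline{Step 1}. We construct a nonzero matrix coefficient of $V$. Since $P_p$ and $Q_q$ are direct summands of free bimodules, there are bimodule maps $f\colon P_p\to A\otimes A$ and $g\colon Q_q\to B\otimes B$ such that
$$0\ne\langle f\otimes g\rangle(\zeta)\in\langle R\otimes R\rangle=T\otimes V.$$
Write this element as $\sum_{i=1}^ru_i\otimes v_i$, with the $v_i$ linearly independent and $u_1\ne0$. Define $\tau\in R^\vee$ by
$$\tau(x)=\sum_{i=1}^r\varphi(u_i\otimes xv_i).$$
The module $V$ is absolutely simple. By the density theorem, $(xv_1,\dots,xv_r)$ takes every value in $V^r$. So $\tau=0$ would give $\varphi(u_1\otimes V)=0$, and then $\varphi=0$ because $u_1R=T$. Thus $\tau\ne0$. Moreover, $R\tau$ is a homomorphic image of $V^r$, so it contains a copy of $V$.

\underline{Step 2}. We show that $\tau\in A^\vee\otimes B^\vee$. For $y\in A$, let $f_y\colon P_p\to A$ be $f$ followed by $x\otimes x'\mapsto xyx'$. Define $g_z\colon Q_q\to B$ similarly for $z\in B$. Then
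$$\tau(y\otimes z)=\varphi\langle f_y\otimes g_z\rangle(\zeta).$$
Lift $f_y$ to a bimodule map $\widetilde f_y\colon P_p\to P_0$, and put
$$\zeta_y=\langle\widetilde f_y\otimes1\rangle(\zeta)\in\langle P_0\otimes Q_q\rangle.$$
The two components of the boundary of $\zeta$ lie in different summands, so each of them is zero. Hence $\zeta_y$ is a cycle of degree $q$.

Let $\lambda_z$ be the functional on chains of degree $q$ which is $\varphi\langle\varepsilon\otimes g_z\rangle$ on $\langle P_0\otimes Q_q\rangle$ and zero on the other summands. It vanishes on boundaries, because $\varepsilon$ kills the image of $P_1$ and $Q_{q+1}=0$. So $\lambda_z$ is a functional on $\Tor_q^R(T,V)$, which depends linearly on $z$, and
$$\tau(y\otimes z)=\lambda_z([\zeta_y]).$$
Since $\Tor^R_q(T,V)$ is finite-dimensional, the functionals $z\mapsto\tau(y\otimes z)$, for $y\in A$, span a finite-dimensional subspace of $B^\vee$. This proves the claim.

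\underline{Step 3}. As $A^\vee\otimes B^\vee$ is a submodule of $R^\vee$, the first two steps allow us to assume that $V\subseteq A^\vee\otimes B^\vee$. Take $0\ne w=\sum_j\alpha_j\otimes\beta_j\in V$, with the $\beta_j$ linearly independent. The $A$-module $M=\sum_jA\alpha_j$ is nonzero and finitely generated, so it has a simple quotient $\pi\colon M\to V_1$. We have $V=Rw\subseteq M\otimes B^\vee$ and $(\pi\otimes1)(w)\ne0$. Thus $V$ embeds in $V_1\otimes B^\vee$, whence $\Hom_A(V_1,V)\ne0$. The result follows from Remark \ref{facts}.
\end{proof}

\section{Splitting of Morita equivalences}

In this section $K$ is uncountable and algebraically closed. We fix Leavitt corners $C_1,\dots,C_n$, their tensor product $C$, algebras $A,B$ with
\begin{equation}\label{dim}
\hd A+\hd B\le n,
\end{equation}
and an invertible $(A\otimes B)$-$C$-bimodule $P$. Put $\Phi=P\otimes_C-$. The algebras $A,B$ are central simple, and $A$, $B$, $P$ have countable dimension. For $t\in(K^\times)^n$ we write $S(t)=S_{\{1,\dots,n\}}(t)$, and $t_H$ denotes the restriction of $t$ to $H$.

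\begin{lem}\label{partition}
There are a partition $\{1,\dots,n\}=I\sqcup J$, simple perfect $A$-modules $V(t_I)$ and simple perfect $B$-modules $W(t_J)$ such that
$$\Phi S(t)\cong V(t_I)\otimes W(t_J)\qquad\text{for all }t\in(K^\times)^n.$$
Moreover, $\ell(W(t_J),W(t'_J))=d(t_J,t'_J)$, and $\pd W(t_J)\ge|J|$.
\end{lem}
\begin{proof}
Morita equivalence preserves simplicity, perfectness, $\Ext$ and $\Tor$. By Corollary \ref{product}, $n=\hd(A\otimes B)$, so equality holds in \eqref{dim}. By the same corollary, Proposition \ref{split} applies to $\Phi S(t)$ and $T_{\{1,\dots,n\}}(t)\otimes_CP^{-1}$. Thus $\Phi S(t)\cong V_t\otimes W_t$, with $V_t$ and $W_t$ simple. By Lemma \ref{kunneth} they are perfect, and
\begin{equation}\label{distance}
d(t,t')=\ell(V_t,V_{t'})+\ell(W_t,W_{t'}).
\end{equation}
In particular, if $d(t,t')=1$, then exactly one of the relations $V_t\cong V_{t'}$ and $W_t\cong W_{t'}$ holds.

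A \emph{line} in direction $i$ is a subset of $(K^\times)^n$ obtained by fixing all coordinates except the $i$th. Three distinct points $t,t',t''$ of a line cannot satisfy both $V_t\cong V_{t'}$ and $W_{t'}\cong W_{t''}$, since neither relation could then hold for the pair $t,t''$. So each line is of one of two types. Either $W_t$ is constant on it and the $V_t$ are pairwise nonisomorphic, in which case we call it a $V$-line, or the roles are reversed and we call it a $W$-line.

Consider two lines in direction $i$ which differ in just one fixed coordinate. Each point $t$ of the first has a neighbour $t'$ on the second, with $d(t,t')=1$. Suppose that the first is a $V$-line and the second a $W$-line. Then $V_t\cong V_{t'}$ for at most one $t$, and $W_t\cong W_{t'}$ for at most one $t$. This is impossible, because lines are infinite. It follows that all lines in a given direction have the same type.

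Let $I$ be the set of directions of $V$-lines and $J$ its complement. Then $V_t$ depends only on $t_I$, and $W_t$ only on $t_J$. Taking $t_I=t'_I$ in \eqref{distance} gives the formula for $\ell$. Taking $t'_J$ different from $t_J$ in every coordinate gives the bound for $\pd W(t_J)$.
\end{proof}

\begin{lem}\label{lines}
There is an invertible $A$-$C_I$-bimodule $X$ such that, for every $t\in(K^\times)^J$,
$$P\otimes_{C_J}S_J(t)\cong X\otimes W(t)$$
as $(A\otimes B)$-$C_I$-bimodules.
\end{lem}
\begin{proof}
Fix $t$, and put $W=W(t)$ and
$$F=P\otimes_{C_J}S_J(t)=\Phi(C_I\otimes S_J(t)).$$
This is a simple $(A\otimes B)$-$C_I$-bimodule. It is projective as a right $C_I$-module, because $P$ is projective over $C$. A finite presentation of $W$ gives a $C_I$-linear map $\theta\colon F^r\to F^s$ with kernel $\Hom_B(W,F)$. For every $t'\in(K^\times)^I$, the kernel of $\theta\otimes_{C_I}S_I(t')$ is
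$$\Hom_B(W,F\otimes_{C_I}S_I(t'))\cong\Hom_B(W,V(t')\otimes W)\ne0.$$
By Lemma \ref{special}, the $A$-$C_I$-bimodule $X_t=\Hom_B(W,F)$ is nonzero. So $F\cong X_t\otimes W$.

As an $A\otimes B$-module, $F$ is perfect and $\pd F\le|J|\le\pd W$. By Lemma \ref{kunneth}(2), $X_t$ is a finitely generated projective $A$-module. It is a generator because $A$ is simple, and
$$\End_A(X_t)=\End_{A\otimes B}(F)=\End_C(C_I\otimes S_J(t))=C_I^{\op}.$$
Hence $X_t$ is invertible.

It remains to show that $X_t\cong X_{t'}$ for all $t,t'\in(K^\times)^J$, and we may assume that $d(t,t')=1$. There is a nonsplit extension of $S_J(t)$ by $S_J(t')$. Tensoring with $C_I$ gives an extension of $C$-$C_I$-bimodules. It is still nonsplit, since we recover the original one by taking the elements that commute with $C_I$. Put $G=A\otimes C_I^{\op}$ and apply $\Phi$. As $\Hom_B(W(t),W(t'))=0$, Lemma \ref{kunneth}(1) gives
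\begin{align*}
0&\ne\Ext^1_{G\otimes B}\bigl(X_t\otimes W(t),X_{t'}\otimes W(t')\bigr)\\
&\cong\Hom_G\bigl(X_t,X_{t'}\otimes\Ext^1_B(W(t),W(t'))\bigr).
\end{align*}
The $G$-modules $X_t$ and $X_{t'}$ are simple, so they are isomorphic.
\end{proof}

\begin{theor}\label{rigid}
Under the hypotheses of this section, there are a partition $\{1,\dots,n\}=I\sqcup J$, an invertible $A$-$C_I$-bimodule $X$ and an invertible $B$-$C_J$-bimodule $Z$ such that $P\cong X\otimes Z$.
\end{theor}
\begin{proof}
Take $I$, $J$ and $X$ as above, and put $Y=X^{-1}\otimes_AP$. This is an invertible $(C_I\otimes B)$-$C$-bimodule, and
$$Y\otimes_{C_J}S_J(t)\cong C_I\otimes W(t)\qquad\text{for all }t\in(K^\times)^J.$$
Consider the homomorphism of projective right $C_J$-modules
$$\theta\colon Y\to Y^{2|I|},\qquad\theta(y)=(a_iy-ya_i,\ b_iy-yb_i)_{i\in I}.$$
By Corollary \ref{product}(1), the kernel of $\theta\otimes_{C_J}S_J(t)$ corresponds to $1\otimes W(t)$. It is nonzero for every $t$, so $Z=\ker\theta$ is nonzero by Lemma \ref{special}.

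Let $y\in Z$ and $c\in C_I$, and fix any $t$. For each $s\in S_J(t)$, the element $y\otimes s$ lies in $1\otimes W(t)$, so it commutes with $c$. That is, $(cy-yc)\otimes s=0$ for all $s$. Now $Y$ is a direct summand of a free right $C_J$-module, and $S_J(t)$ is faithful because $C_J$ is simple. Hence $cy=yc$. We conclude that $Z=\Hom_{C_I^e}(C_I,Y)$.

Since $Y$ is a simple bimodule, Remark \ref{facts}(2) gives $Y\cong C_I\otimes Z$. By Lemma \ref{kunneth}(2), $Z$ is a finitely generated projective right $C_J$-module, and it is a generator because $C_J$ is simple. The equalities $C_I\otimes B=\End_C(Y)=C_I\otimes\End_{C_J}(Z)$ show that $\End_{C_J}(Z)=B$. So $Z$ is invertible, and $P\cong X\otimes_{C_I}Y\cong X\otimes Z$.
\end{proof}

\section{Unique factorization}

Now $K$ is arbitrary. Fix an uncountable algebraically closed field $\Omega\supseteq K$, and write $M_\Omega=M\otimes\Omega$. The extension of a Leavitt corner to $\Omega$ is a Leavitt corner over $\Omega$.

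\begin{lem}\label{descent}
Let $A_1,\dots,A_r,B_1,\dots,B_r$ be central simple algebras, and let $P$ be an invertible bimodule over $A=\bigotimes_iA_i$ and $B=\bigotimes_iB_i$. Suppose that $P_\Omega\cong X_1'\otimes_\Omega\cdots\otimes_\Omega X_r'$, where $X_i'$ is an invertible $(A_i)_\Omega$-$(B_i)_\Omega$-bimodule. Then there are finite-dimensional central division algebras $D_i$ with $\bigotimes_iD_i\sim K$, and invertible $A_i$-$(B_i\otimes D_i)$-bimodules $X_i$. If every $D_i$ is $K$, then $P\cong\bigotimes_iX_i$.
\end{lem}
\begin{proof}
Put $G_i=A_i\otimes B_i^{\op}$. Over $(G_i)_\Omega$, the module $P_\Omega$ is a direct sum of copies of the absolutely simple module $X_i'$. Thus a cyclic $G_i$-submodule of $P$ has finite length after extension of scalars, and therefore has finite length. So $P$ contains a simple $G_i$-module $X_i$, and $(X_i)_\Omega\cong X_i'\otimes_\Omega U_i$ for a finite-dimensional space $U_i$.

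Let $D_i=\End_{G_i}(X_i)^{\op}$. Since $X_i$ is cyclic, $(D_i)_\Omega\cong\End_\Omega(U_i)^{\op}$. Hence $D_i$ is a finite-dimensional central division algebra. The $A_i$-$(B_i\otimes D_i)$-bimodule $X_i$ becomes invertible over $\Omega$, so it is invertible by faithful flatness.

Put $X=\bigotimes_iX_i$ and $D=\bigotimes_iD_i$. Then $X$ is an invertible $A$-$(B\otimes D)$-bimodule, so its endomorphism ring as an $A$-$B$-bimodule is $D^{\op}$. The evaluation map $P\otimes\Hom_{A\otimes B^{\op}}(P,X)\to X$ becomes bijective over $\Omega$, because $P$ is cyclic and $X_\Omega$ is a finite direct sum of copies of $P_\Omega$. So $X\cong P^k$ for some $k$, and $D^{\op}\cong M_k(K)$. If $D=K$, then $k=1$.
\end{proof}

\begin{theor}\label{all}
Let $E_1,\dots,E_n$ be finite graphs with each $L(E_i)$ purely infinite simple, and let $A,B$ be any unital algebras with $A\otimes B\sim L(E_1)\otimes\cdots\otimes L(E_n)$. Then there are a partition $\{1,\dots,n\}=I\sqcup J$ and a finite-dimensional central division algebra $D$ such that
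$$A\sim D\otimes\bigotimes_{i\in I}L(E_i),\qquad B\sim D^{\op}\otimes\bigotimes_{j\in J}L(E_j).$$
\end{theor}
\begin{proof}
Replace each $L(E_i)$ by a Leavitt corner of finite type. By Lemma \ref{resolution} and Corollary \ref{product}(1), the algebra $A_\Omega\otimes_\Omega B_\Omega$ is smooth of Hochschild dimension $n$. Hence $\hd A_\Omega+\hd B_\Omega=n$ by Lemma \ref{kunneth}(2). Apply Theorem \ref{rigid} over $\Omega$, and then Lemma \ref{descent} with $r=2$.
\end{proof}

The algebra $D$ cannot be omitted: take $n=1$, $A=D\otimes L(E_1)$ and $B=D^{\op}$.

\begin{theor}\label{unique}
Let $L(E_1),\dots,L(E_n)$ and $L(F_1),\dots,L(F_m)$ be purely infinite simple. The following conditions are equivalent:
\begin{enumerate}
\item $L(E_1)\otimes\cdots\otimes L(E_n)\sim L(F_1)\otimes\cdots\otimes L(F_m)$.
\item $n=m$, and there are a permutation $\sigma$ and finite-dimensional central division algebras $D_i$ such that $L(F_i)\sim L(E_{\sigma(i)})\otimes D_i$ for all $i$ and $D_1\otimes\cdots\otimes D_n\sim K$.
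\end{enumerate}
\end{theor}
\begin{proof}
$(2)\Rightarrow(1)$ is clear.

$(1)\Rightarrow(2)$. Choose Leavitt corners $C_i$ of $L(E_i)$ and $C_i'$ of $L(F_i)$, and an invertible bimodule $P$ over $\bigotimes_iC_i'$ and $\bigotimes_iC_i$. Comparing Hochschild dimensions gives $n=m$.

Extend scalars to $\Omega$. Condition \eqref{dim} holds for $A=(C_1')_\Omega$ and $B=(C_2'\otimes\cdots\otimes C_n')_\Omega$. By Theorem \ref{rigid}, $P_\Omega\cong X\otimes_\Omega Z$, and here $|I|=\hd A=1$. We may apply the same argument to $Z$. By induction, there is a permutation $\sigma$ such that $P_\Omega$ is a tensor product of invertible $(C_i')_\Omega$-$(C_{\sigma(i)})_\Omega$-bimodules. Lemma \ref{descent} finishes the proof.
\end{proof}

\begin{corol}\label{leavitt}
Let $K$ be any field and let $2\le n_i,m_j\le\infty$. The following conditions are equivalent:
\begin{enumerate}
\item $L_{n_1}\otimes\cdots\otimes L_{n_r}\cong L_{m_1}\otimes\cdots\otimes L_{m_s}$.
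\item $L_{n_1}\otimes\cdots\otimes L_{n_r}\sim L_{m_1}\otimes\cdots\otimes L_{m_s}$.
\item $(n_1,\dots,n_r)$ is a permutation of $(m_1,\dots,m_s)$.
\end{enumerate}
In particular, $L_2\otimes L_2$ is not Morita equivalent to $L_2\otimes L_3$.
\end{corol}
\begin{proof}
Only $(2)\Rightarrow(3)$ needs a proof. We may assume that $K$ is algebraically closed. By Theorem \ref{unique}, $r=s$ and $L_{m_i}\sim L_{n_{\sigma(i)}}$ for some permutation $\sigma$. Now $K_0(L_n)\cong\Z/(n-1)\Z$ for finite $n$, and $K_0(L_\infty)\cong\Z$ \cite{AGP}. So $m_i=n_{\sigma(i)}$.
\end{proof}

Let $\Pic$ denote the group of isomorphism classes of invertible bimodules.

\begin{corol}
Suppose that $K$ has trivial Brauer group, and let $L(E)$, $L(F)$ and $L(G)$ be purely infinite simple.
\begin{enumerate}
\item If $L(G)\otimes L(E)\sim L(G)\otimes L(F)$, then $L(E)\sim L(F)$.
\item If $E$ is finite, then $\Pic(L(E)^{\otimes n})$ is the wreath product of $\Pic(L(E))$ with the symmetric group on $n$ letters.
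\end{enumerate}
\end{corol}
\begin{proof}
(1) By Theorem \ref{unique}, either $L(E)\sim L(F)$ directly, or both algebras are Morita equivalent to $L(G)$.

(2) Replace $L(E)$ by a Leavitt corner $C$. The natural homomorphism from the wreath product to $\Pic(C^{\otimes n})$ is onto, by the proof of Theorem \ref{unique} and the last assertion of Lemma \ref{descent}. Suppose that $(X_1,\dots,X_n;\sigma)$ lies in its kernel, and restrict the corresponding bimodule to the $i$th copy of $C^e$. The result must be a direct sum of copies of $C$. If $\sigma(i)\ne i$, the restriction is projective, which contradicts $\hd C=1$. So $\sigma$ is the identity. The restriction is then a direct sum of copies of $X_i$, whence $X_i\cong C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G. Abrams, \emph{Leavitt path algebras: the first decade}, Bull. Math. Sci. \textbf{5} (2015), 59--120.

\bibitem{AA1} G. Abrams, G. Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra \textbf{293} (2005), 319--334.

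\bibitem{AA2} G. Abrams, G. Aranda Pino, \emph{Purely infinite simple Leavitt path algebras}, J. Pure Appl. Algebra \textbf{207} (2006), 553--563.

\bibitem{AA3} G. Abrams, G. Aranda Pino, \emph{The Leavitt path algebras of arbitrary graphs}, Houston J. Math. \textbf{34} (2008), 423--442.

\bibitem{AMT} G. Abrams, F. Mantese, A. Tonolo, \emph{Extensions of simple modules over Leavitt path algebras}, J. Algebra \textbf{431} (2015), 78--106.

\bibitem{AC} P. Ara, G. Corti\~nas, \emph{Tensor products of Leavitt path algebras}, Proc. Amer. Math. Soc. \textbf{141} (2013), 2629--2639.

\bibitem{AGP} P. Ara, K. R. Goodearl, E. Pardo, \emph{$K_0$ of purely infinite simple regular rings}, K-Theory \textbf{26} (2002), 69--100.

\bibitem{AMP} P. Ara, M. A. Moreno, E. Pardo, \emph{Nonstable K-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{APS} G. Aranda Pino, E. Pardo, M. Siles Molina, \emph{Exchange Leavitt path algebras and stable rank}, J. Algebra \textbf{305} (2006), 912--926.

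\bibitem{B} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Ch} X.-W. Chen, \emph{Irreducible representations of Leavitt path algebras}, Forum Math. \textbf{27} (2015), 549--574.

\bibitem{CQ} J. Cuntz, D. Quillen, \emph{Algebra extensions and nonsingularity}, J. Amer. Math. Soc. \textbf{8} (1995), 251--289.

\bibitem{DM} W. Dicks, C. Mart\'{\i}nez-P\'erez, \emph{Isomorphisms of Brin--Higman--Thompson groups}, Israel J. Math. \textbf{199} (2014), 189--218.

\bibitem{KP} E. Kirchberg, N. C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\mathcal O_2$}, J. Reine Angew. Math. \textbf{525} (2000), 17--53.

\bibitem{M} H. Matui, \emph{\'Etale groupoids arising from products of shifts of finite type}, Adv. Math. \textbf{303} (2016), 502--548.

\bibitem{OP} N. Ozawa, S. Popa, \emph{Some prime factorization results for type $\mathrm{II}_1$ factors}, Invent. Math. \textbf{156} (2004), 223--234.

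\end{thebibliography}

\end{document}
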